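# Y-Formalism, Ghosts and Singularities of Curved β–γ Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Y-formalism to β–γ systems on complete intersections of arbitrary degree and give the quantum currents in closed form. We then determine when the Y-independent operators are those of the polynomial ghost (BRST) description. The ghost cohomology occupies finitely many degrees exactly when the target is log canonical, and its top degree is then the dimension minus the minimal log discrepancy. In that case its degree zero part embeds in the Y-independent operators exactly when the target is canonical, and gives all of them exactly when the target is terminal. For cones over smooth Fano complete intersections we obtain the comparison in every degree.

## 1 Introduction

The Y-formalism [2, 3] computes operator product expansions (OPEs) of constrained fields from a projected propagator. The projector depends on an auxiliary vector $Y$, and composite operators must be corrected so that $Y$ cancels from their OPEs. Grassi, Oda and Tonin [1] did this for a constraint $\Phi(\gamma)=0$ that is quadratic, or quadratic in the directions of $Y$. For a general constraint of higher degree their currents do not close.

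Two questions remain. Does the formalism exist for arbitrary constraints? And what is the whole algebra of Y-independent operators? The natural candidate for this algebra is the cohomology $H^0(Q)$ of polynomials in free fields and ghosts, with $Q=\oint b\,\Phi(\gamma)$. Three models show that it is not always the right one.

The first is the conifold $\gamma^1\gamma^2=\gamma^3\gamma^4$. Aisaka and Arroyo asserted, without proof, that $H^0(Q)$ gives all operators here and on larger quadrics [9, sec. 2.4]. The second is the cone $\gamma^1\gamma^2=(\gamma^3)^2$, which is known to carry a globally defined operator that is not polynomial [9]. The third is the cone over the cubic torus of [1]. There, as we shall see, some nonzero classes of $H^0(Q)$ vanish in every chart. These singularities are respectively terminal, canonical and log canonical, and we prove that this explains their behaviour.

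Let $\bar X\subset\mathbf C^N$ be a normal variety of dimension $n\ge2$ whose ideal is generated by $r=N-n$ polynomials, not necessarily homogeneous. Let $S$ be its singular locus and $X=\bar X\setminus S$. We write $\mathrm{mld}(W)$ for the minimal log discrepancy along a closed set $W$ (see sec. 4.1), and put $\mu=\mathrm{mld}(S)$. The variety is log canonical, canonical or terminal when $\mu\ge0$, $\mu\geq1$ or $\mu\geq2$, respectively.

**(A)** *The Y-formalism exists for all such constraints, with the currents (3.6) and the stress tensor (3.7).*

It defines a sheaf $\mathcal D$ of vertex algebras on $X$, whose global sections are the Y-independent operators, and natural maps $\rho^k:H^k(Q)\to H^k(X,\mathcal D)$. Our main result is the following.

**(B)** *Suppose that $S$ is not empty.*

1. *If $\bar X$ is not log canonical, $H^k(Q)\neq0$ for arbitrarily large positive and negative $k$.*
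2. *If $\bar X$ is log canonical, $H^k(Q)=0$ for $k<0$. At each point $x\in\bar X$,*
$$\max\{k: H^k(Q)_x\neq0\}=n-\mathrm{mld}(x).\tag{1.1}$$
3. *If $\mu\ge1$, then $\rho^k$ is bijective for $k\le\mu-2$, and injective but not surjective for $k=\mu-1$. If $\mu=0$, then $\rho^0$ is not injective.*

In particular, on a log canonical target $\rho^0$ is injective exactly for canonical singularities and bijective exactly for terminal ones.

**(C)** *Let $\bar X$ be the cone over a smooth projective complete intersection of degrees $h_a\ge2$. Put $\iota=N-\sum h_a$ and $d=\sum(h_a-1)$. If $\iota\ge0$, then $H^k(Q)\ne0$ exactly for $0\le k\le d$. If $\iota\ge1$, there are exact sequences*
$$0\to H^k(Q)\to H^k(X,\mathcal D)\to H^{k+1-\iota}(Q)\to0\qquad\text{for all }k.\tag{1.2}$$

The gluing of β–γ systems on smooth targets is due to [4, 5, 6, 7]. That theory leads one to expect the currents in (A), and our contribution there is their closed form. The ghost complex appears in [8, 9] and, as a derived algebra of chiral differential operators, in [11].

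The work closest to (B) and (C) is [9]. For one quadric it shows that $H^k(Q)$ lies in degrees 0 and 1, using an inner product that we adapt in sec. 4.4. Movshev [10] made the quadric case rigorous and applied local cohomology to pure spinors. Arakawa, Dai and Song [12] prove vanishing and comparison theorems for a different complex, the BRST reduction by a reductive group. The relation between jets and discrepancies comes from [13, 14], and its consequences for derived jet spaces, which form our sector without $\beta$ and $b$, are studied in [16]. To our knowledge, the link between discrepancies and the full quantum ghost cohomology is new. We do not treat targets that are not complete intersections, such as ten-dimensional pure spinors.

Sec. 2 fixes the notation, and sec. 3 proves (A). Sec. 4 proves (B). In sec. 5 we prove (C) and return to the three models.

## 2 Curved β–γ systems and their ghosts

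Let the constraints be $\Phi^a$, $a=1,\dots,r$. Lower Latin indices on $\Phi$ denote derivatives $\partial_i=\partial/\partial\gamma^i$, while $\partial$ is the world-sheet derivative. We take free bosons and fermions with
$$\beta_i(y)\gamma^j(z)\sim\frac{\delta_i^j}{y-z},\qquad b_a(y)c^e(z)\sim\frac{\delta_a^e}{y-z}.$$
The fields $\gamma,c$ have weight 0 and $\beta,b$ have weight 1. The degree counts $b$ as $+1$ and $c$ as $-1$. Writing $\Phi^a(\gamma(z))=\sum\Phi^a_mz^{-m}$, we have
$$Q=\oint b_a\Phi^a=\sum_m b_{a,-m}\Phi^a_m,\qquad Q^2=0.\tag{2.1}$$
Thus $Qc^a=\Phi^a$ imposes the constraints, and $Q\beta_i=-b_a\Phi^a_i$ is the gauge symmetry.

The space of states $C$ consists of polynomials in $\gamma_{-m},c_{-m}$ with $m\geq0$ and $\beta_{-m},b_{-m}$ with $m>0$. Since $Q$ does not contain $\beta_0$, it commutes with the ring $A=\mathbf C[\gamma_0]$. The part $C_w$ of weight $w$ is therefore a bounded complex of finitely generated free $A$-modules. The localization $H^k(Q)_x$ in (1.1) refers to this module structure.

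Inverting a polynomial in $\gamma_0$ gives again a vertex algebra [4], so $C$ defines a complex of sheaves on $\mathbf C^N$. It is exact outside $\bar X$, because $Q(c^a/\Phi^a)=1$ where $\Phi^a\neq0$ (no sum).

We shall need some consequences of Wick's theorem. For a vector field $V$ put $I_V=\,:\!V^i\beta_i\!:$, and identify a one-form $\alpha$ with the field $\alpha_i\partial\gamma^i$. Then
$$I_V(y)I_U(z)\sim-\frac{\partial_jV^i(y)\,\partial_iU^j(z)}{(y-z)^2}+\frac{I_{[V,U]}(z)}{y-z},\tag{2.2}$$
$$I_V(y)\alpha(z)\sim\frac{\alpha(V)(z)}{(y-z)^2}+\frac{L_V\alpha}{y-z},\qquad \alpha(y)I_V(z)\sim\frac{\alpha(V)(z)}{(y-z)^2}-\frac{i_Vd\alpha}{y-z}.\tag{2.3}$$
Let $(O\,O')$ denote the constant term of $O(y)O'(z)$ in $y-z$. For a function $g(\gamma)$,
$$(I_V\,g)=I_{gV}+\partial V^j\,\partial_jg.\tag{2.4}$$
Finally, $QI_V=-b_aV(\Phi^a)$, and
$$Q(c^eI_V)=I_{\Phi^eV}-V^i\partial\Phi^e_i+V(\Phi^a):\!c^eb_a\!:,\tag{2.5}$$
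$$Q(\partial c^eI_V)=\,:\!\partial\Phi^e\,V^i\beta_i\!:-\tfrac12V^i\partial^2\Phi^e_i+V(\Phi^a):\!\partial c^e\,b_a\!:.\tag{2.6}$$
We write $\simeq$ for equality up to $Q$-exact terms.

## 3 Y-formalism for arbitrary constraints

### 3.1 The basic OPEs

Choose $r$ constant vectors $v_a$ and define
$$M^a{}_e=v_e^i\Phi^a_i,\qquad Y_a=v_e(M^{-1})^e{}_a,\qquad K_i{}^j=\Phi_i^aY_a^j,\qquad D_i=\partial_i-K_i{}^j\partial_j.\tag{3.1}$$
The charts $X_v=\bar X\cap\{\det M\ne0\}$ cover $X$.

After a linear change of variables, the $v_a$ are the last $r$ basis vectors. Then $\gamma^1,\dots,\gamma^n,\Phi^1,\dots,\Phi^r$ are étale coordinates where $\det M\ne0$. Their coordinate vector fields are $D_1,\dots,D_n,Y_1,\dots,Y_r$, and $D_i=0$ for $i>n$. In particular, the $D_i$ commute and annihilate the constraints.

Put $\omega=M^{-1}dM$ and $\omega_i=\omega(D_i)$. The momenta of the Y-formalism are the $Q$-closed fields
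$$\beta^Y_i=I_{D_i}+\alpha_i,\qquad\alpha_i=\tfrac12\mathrm{tr}(\omega_i\,\omega).\tag{3.2}$$

To find their OPE, write $D_i=\partial_i-\varphi_i^ev_e$ with $\varphi_i=M^{-1}\Phi_i$. Since $v_a(M^e{}_{a'})$ is symmetric in $a,a'$, we have $v_a(\varphi_i^e)=(\omega_i)^e{}_a$. Hence (2.2) gives
$$I_{D_i}(y)I_{D_k}(z)\sim-\frac{\mathrm{tr}\,\omega_i(y)\omega_k(z)}{(y-z)^2}.$$
By (2.3) the double pole cancels in $\beta_i^Y(y)\beta_k^Y(z)$. The residue of the simple pole is
$$-\mathrm{tr}(d\omega_i\,\omega_k)+L_{D_i}\alpha_k-i_{D_k}d\alpha_i .$$
The equation $d\omega=-\omega\wedge\omega$ gives $D_i\omega_k-D_k\omega_i=-[\omega_i,\omega_k]$ and
$$L_{D_i}\alpha_k=\tfrac12\mathrm{tr}\big(D_i\omega_k\,\omega+\omega_kd\omega_i-\omega_k[\omega_i,\omega]\big),$$
$$i_{D_k}d\alpha_i=\tfrac12\mathrm{tr}\big(D_k\omega_i\,\omega-\omega_kd\omega_i-\omega_i[\omega_k,\omega]\big).$$
Adding the terms, we obtain
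$$\beta^Y_i(y)\gamma^j(z)\sim\frac{\delta_i^j-K_i{}^j(z)}{y-z},\qquad\beta_i^Y(y)\beta^Y_k(z)\sim\frac{\mathrm{tr}([\omega_i,\omega_k]\,\omega)}{2(y-z)}.\tag{3.3}$$
For one constraint the second OPE is regular, and (3.3) is the starting point of [1]. For several constraints there is a Wess–Zumino term.

These fields exhaust the cohomology in the chart. To see this, filter $C[1/\det M]$ by the total number of $\beta$'s and $b$'s; the filtration is finite in each weight. The leading part of $Q$ is the classical derivation
$$c^a\mapsto\Phi^a,\qquad Y_a^j\beta_j\mapsto-b_a,\qquad D_i^j\beta_j\mapsto0 .$$
In the étale coordinates above, the pairs $(c^a,\Phi^a)$ and $(Y_a^j\beta_j,b_a)$ cancel together with all their derivatives. What remains is the polynomial ring over $\mathcal O(X_v)$ in $\partial^{m+1}\gamma^i$ and $\partial^m(D_i^j\beta_j)$, with $i\le n$ and $m\ge0$. It lies in degree zero, so the spectral sequence degenerates.

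The cohomology in the chart therefore lies in degree zero. It has a Poincaré–Birkhoff–Witt basis built from functions on $X_v$ and derivatives of $\gamma^i,\beta_i^Y$, $i\le n$.

These cohomologies form a sheaf $\mathcal D$ of chiral differential operators on $X$. We call an operator *Y-independent* if it is given in every chart and its expressions agree on overlaps, that is, if it belongs to $H^0(X,\mathcal D)$. Restriction to $\mathbf C^N\setminus S$ defines the maps $\rho^k$.

### 3.2 Currents and stress tensor

Let $V$ be a polynomial vector field tangent to $\bar X$, and choose a polynomial matrix $f_V$ with $V(\Phi^a)=(f_V)^a{}_e\Phi^e$. The operators
$$J_V=I_V+(f_V)^a{}_e:\!c^eb_a\!:,\qquad T=\,:\!\beta_i\partial\gamma^i\!:+:\!\partial c^a\,b_a\!:\tag{3.4}$$
are $Q$-closed and contain no $Y$. Their OPEs are those of free fields:
$$
\begin{aligned}
J_V(y)J_U(z)&\sim\frac{\mathrm{tr}\,f_V(y)f_U(z)-\partial_jV^i(y)\,\partial_iU^j(z)}{(y-z)^2}+\frac{J_{[V,U]}(z)}{y-z},\\
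T(y)J_V(z)&\sim\frac{(\partial_iV^i-\mathrm{tr}f_V)(z)}{(y-z)^3}+\frac{J_V(y)}{(y-z)^2},\\
T(y)T(z)&\sim\frac{n}{(y-z)^4}+\frac{T(y)+T(z)}{(y-z)^2}.
\end{aligned}\tag{3.5}
$$
Here $f_{[V,U]}=V(f_U)-U(f_V)+[f_U,f_V]$.

It remains to express (3.4) through $\beta^Y$. We have $V=V^iD_i+(f_V)^a{}_e\Phi^eY_a$. Applying (2.5) to the vector fields $(f_V)^a{}_eY_a$ and summing over $e$ gives
$$J_V\simeq I_{V^iD_i}+\mathrm{tr}(f_V\,\partial M\,M^{-1}).$$
On the other hand, (2.4) gives
$$(\beta_i^Y\,V^i)\simeq I_{V^iD_i}-\partial K_i{}^j\,\partial_jV^i+\tfrac12\mathrm{tr}(\omega(V)\,\omega).$$
Therefore
$$J_V\simeq(\beta_i^Y\,V^i)+\partial K_i{}^j\,\partial_jV^i+\mathrm{tr}(f_V\,\partial M\,M^{-1})-\tfrac12\mathrm{tr}(\omega(V)\,\omega).\tag{3.6}$$

For the stress tensor, the contraction of $I_{D_i}$ with $\partial\gamma^i$ is $n/(y-z)^2$, which has no constant term. Hence
$$(\beta_i^Y\,\partial\gamma^i)=\,:\!\beta_i\partial\gamma^i\!:-:\!\partial\Phi^aY_a^j\beta_j\!:+\tfrac12\mathrm{tr}(\omega_i\omega)\,\partial\gamma^i .$$
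The last term is $\simeq\frac12\mathrm{tr}(M^{-1}\partial M)^2$. By (2.6),
$$:\!\partial\Phi^aY_a^j\beta_j\!:+:\!\partial c^a\,b_a\!:\;\simeq\tfrac12\mathrm{tr}(M^{-1}\partial^2M),$$
and so
$$T\simeq(\beta^Y_i\,\partial\gamma^i)+\tfrac12\partial^2\log\det M.\tag{3.7}$$

The right sides of (3.6) and (3.7), computed with (3.3), thus obey the Y-independent algebra (3.5). This proves (A).

The currents of the polynomial vector fields $(\det M)D_i$, together with functions, generate the algebra of the chart. So the gluing that defines $\mathcal D$ is the only one under which the functions and the currents (3.6) are Y-independent.

### 3.3 The obstruction for constraints of degree greater than two

Take one constraint, and put $Y_i=Y^l\Phi_{li}$ and $J^0_{ij}=(\beta^Y_{[i}\Phi_{j]})$. Using $\partial Y^l=-Y^l\,\partial\log M$, formula (3.6) becomes
$$J_{ij}=J_{ij}^0-Y_{[i}\partial\Phi_{j]}-\tfrac12\partial Y_{[i}\Phi_{j]}+\tfrac12Y^l\partial\gamma^m\,\Phi_{lm[i}\Phi_{j]}.\tag{3.8}$$
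The last term is absent from the ansatz of [1, sec. 3.3]. It vanishes when $Y^l\Phi_{lmi}=0$, which is the consistency condition found there. With this term the currents close for every $\Phi$.

If $\Phi$ is homogeneous of degree $h$, the Euler field gives
$$J=(\beta_i^Y\gamma^i)+\frac{h+1}2\,Y_i\partial\gamma^i,$$
with level $h^2-N$ and anomaly $N-h$. At $h=2$ we recover the coefficient $3/2$, the level $4-N$ and the anomaly $N-2$ of [1].

## 4 The space of operators

### 4.1 Jets and discrepancies

The smooth locus carries the volume form $d^N\gamma/(d\Phi^1\cdots d\Phi^r)$. The log discrepancy of a prime divisor $E$ on a resolution of $\bar X$ is one plus the order of this form along $E$. For a nonempty proper closed set $W\subset\bar X$, the number $\mathrm{mld}(W)$ is the infimum of the log discrepancies of all $E$, on all resolutions, whose image lies in $W$.

It is a nonnegative integer or $-\infty$. If $\mathrm{mld}(W)\ge0$, then $\bar X$ is log canonical near $W$ [14, sec. 3].

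Let $X_m(W)$ be the set of polynomials $\gamma(t)$ of degree at most $m$ with $\gamma(0)\in W$ and $\Phi^a(\gamma(t))=0$ modulo $t^{m+1}$. We use the following theorem of Ein, Mustață and Yasuda [13] and Ein and Mustață [14], which is recorded in this form in [15, sec. 2]. For a normal complete intersection,
$$\mathrm{mld}(W)=\inf_{m\ge0}\mu_m(W),\qquad\mu_m(W)=(m+1)n-\dim X_m(W).\tag{4.1}$$
(The Mather–Jacobian discrepancy of [15] is the ordinary one in this case.)

For a complex $P$ of $A$-modules, let $H^k_W(P)$ be its cohomology with supports in $W$. If $g_1,\dots,g_s$ define $W$, this is the cohomology of
$$P\otimes\Big(A\to\bigoplus_i A[1/g_i]\to\dots\to A[1/g_1\cdots g_s]\Big).\tag{4.2}$$
Set $\mathrm{depth}_WP=\inf\{k:H_W^k(P)\ne0\}$. We shall show that $\mathrm{depth}_WC=\mathrm{mld}(W)$.

### 4.2 The sector without β and b

The states built from $\gamma$ and $c$ alone form a subcomplex $\mathcal K\subset C$, which lies in degrees $\le0$. In it, $Qc^a_{-j}$ is the coefficient of $t^j$ in $\Phi^a(\sum_{l\ge0}\gamma_{-l}t^l)$.

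Let $\mathcal K^{(m)}$ be the subcomplex that uses only $\gamma_{-j},c_{-j}$ with $j\le m$. It is the Koszul complex of the $r(m+1)$ jet equations over $R=\mathbf C[\gamma_0,\dots,\gamma_{-m}]$. It agrees with $\mathcal K$ in weights $\le m$.

We first claim that
$$\mathrm{depth}_W\mathcal K^{(m)}=\mu_m(W).\tag{4.3}$$
Let $\mathfrak a\subset R$ be generated by the jet equations and the $g_i$. Its height is $e=N(m+1)-\dim X_m(W)$. A Koszul complex becomes exact when one of its equations is inverted, so we may take supports in $\mathfrak a$ instead of $W$.

Since $R$ is a polynomial ring, $H^i_{\mathfrak a}(R)$ vanishes for $i<e$ and is nonzero for $i=e$. The Koszul complex begins in degree $-r(m+1)$. Hence there is no cohomology below $e-r(m+1)=\mu_m(W)$.

In that degree the cohomology is the submodule of $H^e_{\mathfrak a}(R)$ annihilated by all the jet equations. It is nonzero, because every element of $H^e_{\mathfrak a}(R)$ is killed by a power of $\mathfrak a$. This proves (4.3).

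Next we let $m$ grow. To pass from $\mathcal K^{(m)}$ to $\mathcal K^{(m+1)}$, we adjoin polynomial variables and then, one at a time, $r$ odd variables. The polynomial variables merely tensor the cohomology with a polynomial ring. An odd variable replaces a complex $P$ by the cone $P'$ of multiplication by an element of weight $m+1$, and gives an exact sequence
$$H^k_W(P)_{w-m-1}\to H^k_W(P)_w\to H^k_W(P')_w .$$
If $w$ is the least weight in which $H_W^k(P)\neq0$, the second arrow is injective. So $H^k_W$ stays nonzero and its least weight does not increase. Once $m\ge w$, we are computing $H^k_W(\mathcal K)$ in that weight.

Thus $\mathrm{depth}_W\mathcal K\le\mu_m(W)$ for all $m$. Conversely, $\mathcal K_w$ is a direct summand of $\mathcal K^{(w)}$, so its depth is at least $\mu_w(W)$. By (4.1),
$$\mathrm{depth}_W\mathcal K=\mathrm{mld}(W).\tag{4.4}$$

### 4.3 Adding β and b

In the full complex $Q$ has multiple contractions, which could cancel the classes just found. We show that they cannot cancel those of lowest weight.

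For a monomial state, let $s$ be the weight carried by its $\beta$'s and $b$'s, and let $p$ be its number of $b$'s. A mode $\gamma_j$ with $j>0$ removes a factor $\beta_{-j}$. The terms of (2.1) are of three kinds.

- A term containing $b_m$ with $m\ge0$ and no $\gamma_j$ with $j>0$ acts as the differential of $\mathcal K$. It leaves the $\beta$'s and $b$'s untouched.
- A term containing $b_{-m}$ with $m>0$ and no $\gamma_{-l}$ with $l>0$ preserves $s$ and raises $p$.
- Every other term lowers $s$.

Filtering by $s$ and then by $p$, we find that $C_w/\mathcal K_w$ has a finite filtration whose quotients are sums of copies of
$$\mathcal K_{w-s}[-p],\qquad s>0,\quad p\ge0.\tag{4.5}$$
These have smaller weight, and the shift can only raise degrees. In particular $\mathrm{depth}_WC\ge\mathrm{depth}_W\mathcal K$.

For the opposite inequality, fix an integer $k\ge\mathrm{depth}_W\mathcal K$. Let $w$ be the least weight in which $H_W^j(\mathcal K_w)\ne0$ for some $j\le k$. By (4.5), $H^j_W(C_w/\mathcal K_w)=0$ for all $j\le k$. Hence $H_W^j(\mathcal K_w)\to H^j_W(C_w)$ is bijective for $j\le k$. Together with (4.4), this proves
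$$\mathrm{depth}_WC=\mathrm{mld}(W).\tag{4.6}$$
It also shows that, when this number is finite, some nonzero class of that degree comes from $\mathcal K$.

### 4.4 Duality

Write $C=A\otimes F$, where $F$ is the Fock space of all modes other than $\gamma_0,\beta_0$. The rule
$$\tau(\gamma_m)=\gamma_{-m},\quad\tau(\beta_m)=-\beta_{-m},\quad\tau(b_m)=b_{-m},\quad\tau(c_m)=c_{-m}$$
extends to an anti-automorphism of the algebra of modes. Let this algebra act on the graded dual of $F$ through $\tau$. The functional dual to $c^1_0\cdots c^r_0|0\rangle$ is then a vacuum.

Since $F$ is irreducible and has finite-dimensional weight spaces, we obtain a nondegenerate bilinear form with $\langle Ou,u'\rangle=\langle u,\tau(O)u'\rangle$. It pairs equal weights, and it pairs degree $k$ with degree $-r-k$.

Extend the form $A$-bilinearly to $C$. We have $\tau(\Phi^a_m)=\Phi^a_{-m}$, so $\tau(Q)=Q$. The dual complex $C_w^\vee=\mathrm{Hom}_A(C_w,A)$ therefore satisfies
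$$H^j(C_w^\vee)\cong H^{j-r}(C_w).$$

Now let $x$ be a point. The only local cohomology of $A$ at $x$ is $E_x=H^N_x(A)$, which is the injective hull of the residue field. Since $C_w\otimes E_x=\mathrm{Hom}_A(C_w^\vee,E_x)$, we get
$$H^k_x(C_w)=H^{k-N}(C_w\otimes E_x)\cong\mathrm{Hom}_A\big(H^{n-k}(C_w),E_x\big).\tag{4.7}$$
The right side vanishes exactly when $H^{n-k}(C_w)_x=0$. Combining this with (4.6) for $W=\{x\}$, we find for every $x\in\bar X$
$$\sup\{k:H^k(Q)_x\ne0\}=n-\mathrm{mld}(x).\tag{4.8}$$

### 4.5 Comparison with the Y-formalism

By sec. 3.1, the complex $C$ is quasi-isomorphic to $\mathcal D$ outside $S$. The exact sequence of cohomology with supports is therefore
$$\cdots\to H^k_S(C)\xrightarrow{\ \epsilon\ }H^k(Q)\xrightarrow{\ \rho^k\ }H^k(X,\mathcal D)\to H^{k+1}_S(C)\to\cdots.\tag{4.9}$$
For $k<0$ it gives $H^k(Q)=H^k_S(C)$.

Suppose that $\bar X$ is not log canonical. Then $\mu=-\infty$, and (4.6) gives cohomology in arbitrarily negative degrees. Also $\mathrm{mld}(x)=-\infty$ at some point, and (4.8) gives cohomology in arbitrarily positive degrees. This is (B1).

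If $\bar X$ is log canonical, (4.6) shows that there is no cohomology in negative degree, and (4.8) is (1.1). This is (B2).

For (B3), we have $H^k_S(C)=0$ for $k<\mu$. So $\rho^k$ is bijective for $k\le\mu-2$ and injective for $k=\mu-1$. By sec. 4.3 there is a nonzero class $\xi\in H_S^\mu(C)$ that comes from $\mathcal K$.

- If $\mu\ge1$, then $\epsilon\xi$ lies in the image of $H^\mu(\mathcal K)=0$. Hence $\xi$ lifts to a class in $H^{\mu-1}(X,\mathcal D)$ that is not in the image of $\rho^{\mu-1}$.
- If $\mu=0$, then $\epsilon$ is injective on $H^0_S(C)$. Hence $\epsilon\xi$ is a nonzero element of the kernel of $\rho^0$.

This completes the proof of (B).

## 5 Examples

### 5.1 Cones over projective complete intersections

Take the setting of (C), where $S=\{0\}$. Blowing up the vertex resolves $\bar X$, with a smooth exceptional divisor of log discrepancy $\iota$. Hence $\mu=\iota$ if $\iota\ge0$, and $\mu=-\infty$ otherwise.

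Assume $\iota\ge0$. Since $n-\iota=d$, result (B2) confines $H^k(Q)$ to $0\le k\le d$.

The module $E_0$ is spanned by the derivatives of $\delta(\gamma_0)$. In $\hat C=C\otimes E_0$ consider the state
$$\Omega=\delta(\gamma_0)\prod_ac^a_0\,c^a_{-1}\cdots c^a_{1-h_a}|0\rangle.\tag{5.1}$$
It is a vacuum for the spectrally flowed fields
$$\tilde\gamma=z^{-1}\gamma,\qquad\tilde\beta=z\beta,\qquad\tilde c^a=z^{-h_a}c^a,\qquad\tilde b_a=z^{h_a}b_a,$$
and $\hat C$ is their Fock space. By homogeneity, $\tilde b_a\Phi^a(\tilde\gamma)=b_a\Phi^a(\gamma)$. We thus have an isomorphism of complexes $\sigma:C\to\hat C$ with $\sigma|0\rangle=\Omega$. Since $\Omega$ has degree $-\sum h_a$, the first equality of (4.7) gives
$$H^k_S(C)\cong H^{k-\iota}(Q).\tag{5.2}$$

Let the charge be the eigenvalue of $J_0$, where $J$ is the current (3.4) of the Euler field. The map $\sigma$ sends weight $w$ and charge $q$ to
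$$\text{weight }\ w+q+\tfrac12\sum h_a(h_a-1),\qquad\text{charge }\ q+\sum h_a^2-N.\tag{5.3}$$

The closed state $\prod_ab_{a,-1}\cdots b_{a,1-h_a}|0\rangle$ has degree $d$. Its pairing with the closed state $\Omega$, by the form of sec. 4.4, is $\pm\delta(\gamma_0)\neq0$, so it is not exact. The modes of $b$ anticommute with $Q$, so no subproduct of it is exact either. Every degree from $0$ to $d$ therefore occurs.

Now assume $\iota\ge1$. We show that the map $\epsilon$ in (4.9) vanishes.

First, $\Omega$ belongs to $\mathcal K\otimes E_0$ and defines a class in $H^\iota_S(\mathcal K)$. Since $H^\iota(\mathcal K)=0$, we have $\epsilon\Omega=0$.

Second, $\Omega$ generates $H_S(C)$ under the modes of $Q$-closed fields. We use Li's theorem [17]. Let $J$ be a weight one current whose OPE with itself is a constant double pole, with $J_0$ diagonalizable with integer eigenvalues. Then replacing the field of each state $u$ by that of
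$$\Delta(z)u=z^{-J_0}\exp\Big(\sum_{m\ge1}\frac{J_m(-z)^{-m}}m\Big)u$$
gives a new module structure on any module.

On the generators this replacement yields $\tilde\gamma,\tilde\beta,\tilde c,\tilde b$. Hence $\sigma u$ is the field of $\Delta(z)u$ applied to $\Omega$ and evaluated at $z=0$. Our $J$ is $Q$-closed, so $\Delta(z)$ commutes with $Q$. For closed $u$, the state $\sigma u$ is therefore a finite sum of modes of closed fields applied to $\Omega$, as claimed.

Finally, every term of (4.2) with $P=C$ is a module over the vertex algebra $C$, and the maps are module maps. So $\epsilon$ commutes with the modes of closed fields, up to sign. It follows that $\epsilon=0$. Inserting (5.2) into (4.9) gives (1.2), with the gradings of its last term shifted by (5.3). This proves (C).

In particular, for $\iota\geq 1$ the group $H^k(X,\mathcal D)$ is nonzero exactly when $0\le k\le d$ or $\iota-1\le k\le n-1$.

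### 5.2 The conifold, the torus and other models

For the cone over a smooth hypersurface of degree $h\geq2$ in $\mathbf P^{N-1}$, $N\geq3$, the results are as follows.

| Degree | Nonzero $H^k(Q)$ | The map $\rho^0$ |
|---|---|---|
| $h\le N-2$ | $0\le k\le h-1$ | bijective |
| $h=N-1$ | $0\le k\le h-1$ | injective, not surjective |
| $h=N$ | $0\le k\le h-1$ | not injective |
| $h>N$ | unbounded in both directions | no claim |

The first line contains the conifold and all larger quadrics, and proves the assertion of [9] quoted in the introduction. For a quadric, $\rho^1$ is bijective exactly when $N\ge5$. On the conifold the ghost description thus gives all Y-independent operators but misses part of $H^1(X,\mathcal D)$.

In the second line, the non-polynomial operators are generated over the polynomial ones by a single operator, of weight $h(h-1)/2$ and charge $h^2-N$. For $\gamma^1\gamma^2=(\gamma^3)^2$ it has weight 1 and charge 1, like the operator displayed in [9]. For the cone over a cubic surface it has weight 3 and charge 5.

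The third line contains the cones over Calabi–Yau hypersurfaces. The cubic torus has ghost cohomology in degrees $0,1,2$, and the quintic in degrees $0,\dots,4$.

Result (B) also covers constraints with no scaling symmetry. Consider the partly quadratic model $\gamma^1\gamma^2=G(\gamma^3,\gamma^4)$, where $G$ is any nonconstant polynomial without repeated factors. Its singularities are isolated compound Du Val points, which are terminal [18]. Hence every Y-independent operator is represented by a unique class in $H^0(Q)$. By (1.1), $H^k(Q)=0$ unless $k=0$ or $1$, whatever the degree of $G$.

## References

[1] P. A. Grassi, I. Oda and M. Tonin, *Y-formalism and curved β–γ systems*, arXiv:0803.0236.

[2] N. Berkovits, *Super-Poincaré covariant quantization of the superstring*, hep-th/0001035.

[3] I. Oda and M. Tonin, *Y-formalism in pure spinor quantization of superstrings*, hep-th/0505277.

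[4] F. Malikov, V. Schechtman and A. Vaintrob, *Chiral de Rham complex*, math/9803041.

[5] V. Gorbounov, F. Malikov and V. Schechtman, *Gerbes of chiral differential operators II*, math/0003170.

[6] E. Witten, *Two-dimensional models with (0,2) supersymmetry: perturbative aspects*, hep-th/0504078.

[7] N. Nekrasov, *Lectures on curved beta-gamma systems, pure spinors, and anomalies*, hep-th/0511008.

[8] P. A. Grassi and G. Policastro, *Curved beta-gamma systems and quantum Koszul resolution*, hep-th/0602153.

[9] Y. Aisaka and E. A. Arroyo, *Hilbert space of curved βγ systems on quadric cones*, arXiv:0806.0586.

[10] M. V. Movshev, *On quasimaps to quadrics*, arXiv:1008.0804; *Local algebra and string theory*, arXiv:1511.04743.

[11] F. Malikov and V. Schechtman, *Chiral de Rham complex over locally complete intersections*, arXiv:1406.0284.

[12] T. Arakawa, X. Dai and B. Song, *Faithful localization of vertex algebra modules*, arXiv:2610.34953.

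[13] L. Ein, M. Mustață and T. Yasuda, *Jet schemes, log discrepancies and inversion of adjunction*, math/0209392.

[14] L. Ein and M. Mustață, *Inversion of adjunction for local complete intersection varieties*, math/0301164.

[15] L. Ein and S. Ishii, *Singularities with respect to Mather–Jacobian discrepancies*, arXiv:1310.6882.

[16] R. Docampo, L. E. Miller and C. E. Overton-Walker, *Derived jet and arc spaces*, arXiv:2604.08429.

[17] H. Li, *Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules*, Contemp. Math. 193 (1996) 203; *The physics superselection principle in vertex operator algebra theory*, J. Algebra 196 (1997) 436.

[18] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46, Part 1 (1987) 345.
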